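\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ts}{\theta^\star}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\mathrm{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tod}{\xrightarrow[n\to\infty]{(d)}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of consistency and asymptotic normality\\
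of the maximum likelihood estimator for hidden Markov trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weibel proved that the maximum likelihood estimator (MLE) of a hidden Markov model
indexed by the binary tree is strongly consistent, and that it is asymptotically normal
when the mixing rate $\rho$ is less than $1/2$. We give a short, self-contained proof
of these results, which treats all initial distributions at once. It rests on two facts:
the log-likelihood is almost additive over the two halves of the tree, and the Fisher
information per vertex is monotone after an explicit correction. A further argument
removes the condition on $\rho$, which answers a question of Weibel.
\end{abstract}

\section{Introduction}

A hidden Markov tree (HMT) is a pair $(X,Y)$ of processes indexed by the infinite rooted
binary tree $T$. The hidden process $X$ is a branching Markov chain: given the state of a
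vertex, the states of its two children are drawn independently from a transition kernel.
Each vertex $u$ then emits an observation $Y_u$ whose law depends only on $X_u$. Both
mechanisms depend on a parameter $\theta$. Its true value $\ts$ is to be estimated from
the observations on $T_n$, the tree cut at generation $n$.

\subsection{Literature review}

For hidden Markov models (HMMs) indexed by the integers, the study of the MLE began with
Baum and Petrie \cite{BP}. With a finite hidden space and general observations,
consistency is due to Leroux \cite{Leroux}, local asymptotic normality to Bickel and
Ritov \cite{BR}, and asymptotic normality of the MLE to Bickel, Ritov and Ryd\'en
\cite{BRR}. Douc, Moulines and Ryd\'en \cite{DMR} treated more general hidden spaces
under two-sided bounds on the transition density; see also \cite[Chapter~12]{CMR}.
Consistency under much weaker conditions was proved in \cite{DMOH}.

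HMTs were introduced in signal processing by Crouse, Nowak and Baraniuk \cite{CNB}, and
limit theorems for fully observed chains on the binary tree were given by Guyon
\cite{Guyon}. The asymptotic theory of the MLE for HMTs is due to Weibel \cite{W}, and
his proof is the only one we know of. It follows the method of \cite{DMR}: the vertices
are ordered, the log-likelihood is written as a sum of one-vertex conditional
log-densities, and these terms and their first two derivatives are shown to converge when
the conditioning is extended to an infinite past.

\subsection{New contribution}

We give a new proof of the four theorems stated in the introduction of \cite{W}.
Assumptions~\ref{A:dom}--\ref{A:smooth} below are taken from that article. The main one
is that the transition density of $X$ lies between two positive constants $\sigma^-$ and
$\sigma^+$. The \emph{mixing rate} is $\rho=1-\sigma^-/\sigma^+$.

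Let $\ell_{n,x}(\theta)$ be the log-likelihood of the observations on $T_n$ computed as
if the hidden root state were $x$, and let $\hat\theta_{n,x}$ be a maximizer. Let
$\P_\zeta$ be the law of the process with parameter $\ts$ when the hidden root state has
law $\zeta$. In all four theorems $x$ and $\zeta$ are arbitrary. The limiting Fisher
information $\cI=\cI(\ts)$ is defined in Lemma~\ref{L:mono}.

\begin{theo}[Strong consistency of the MLE]\label{T:cons}
Under Assumptions~\ref{A:dom}--\ref{A:id}, we have $\hat\theta_{n,x}\to\ts$
$\P_\zeta$-almost surely.
\end{theo}

\begin{theo}[Asymptotic normality of the score]\label{T:score}
Under Assumptions~\ref{A:dom} and~\ref{A:smooth},
\[
|T_n|^{-1/2}\,\nabla\ell_{n,x}(\ts)\tod\cN(0,\cI)\qquad\text{under }\P_\zeta .
\]
\end{theo}

\begin{theo}[Convergence of the observed information]\label{T:info}
Under Assumptions~\ref{A:dom} and~\ref{A:smooth}, if $\rho<1/\sqrt2$, then
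\[
\lim_{\delta\to0}\ \lim_{n\to\infty}\ \sup_{|\theta-\ts|\le\delta}
\Bigl||T_n|^{-1}\nabla^2\ell_{n,x}(\theta)+\cI\Bigr|=0\qquad\P_\zeta\text{-a.s.}
\]
\end{theo}

\begin{theo}[Asymptotic normality of the MLE]\label{T:mle}
Under Assumptions~\ref{A:dom}--\ref{A:smooth}, if $\cI$ is non-singular, then
\[
|T_n|^{1/2}(\hat\theta_{n,x}-\ts)\tod\cN(0,\cI^{-1})\qquad\text{under }\P_\zeta .
\]
\end{theo}

\begin{remark}[On the mixing rate]
In \cite{W}, Theorem~\ref{T:score} is proved for $\rho<1/\sqrt2$ in the stationary case,
and Theorems~\ref{T:info} and~\ref{T:mle} are proved for $\rho<1/2$.
Sections~\ref{S:def}--\ref{S:normal} below already cover all of this. Whether the
restrictions on $\rho$ are needed is asked in \cite[Remark~1.5]{W}.
Theorems~\ref{T:score} and~\ref{T:mle} show that they are not needed for the score or for
the MLE. We do not know whether Theorem~\ref{T:info} holds for $\rho\ge1/\sqrt2$.
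\end{remark}

\begin{remark}[On the main differences with the earlier proof]
We do not order the vertices. We split the tree at its root and use the resulting
recursion in three ways.
\begin{enumerate}[label=(\alph*)]
\item The log-likelihood is the sum of the log-likelihoods of the two subtrees, up to an
error which does not grow with $n$. This gives consistency.
\item Revealing the hidden states of the top generations turns the score into a sum of
conditionally independent terms. By Pythagoras' theorem, the resulting mean square error
per vertex is an increment of a bounded monotone sequence, so it is small. This gives the
central limit theorem.
\item The Hessian is almost additive too, with an error controlled by two scalar
recursions. The ergodic lemma used in (a) then applies again.
\end{enumerate}
Several parts of \cite{W} are thereby avoided: the random tree with infinite past, the
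ergodic theory of shape-dependent functions, the backward and two-vertex coupling bounds,
the double sums of conditional covariances, and the coupling with a stationary process.
\end{remark}

\begin{remark}[On the origin of the tools]
Subadditivity of HMM log-likelihoods is used in \cite{Leroux,DMOH}, and proving
identifiability by means of separating events is an idea of \cite{DMOH}.
Lemma~\ref{L:avg} is a second moment computation as in \cite{Guyon}. Sums of tolls over
subtrees, as in Lemma~\ref{L:add}, are standard for random trees; see \cite{Janson}.
Comparison with a more informative experiment is the theme of Le Cam and Yang \cite{LY},
and block arguments for HMMs appear in \cite{BR}. The minorization of the conditional
kernel in Section~\ref{S:info} is the one used in \cite{DMR,CMR,W}. Section~\ref{S:ext}
uses the Jensen inequality behind the EM algorithm \cite{DLR}, Le Cam's contiguity and
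discretization arguments \cite{LeCam}, and Hellinger bounds in the manner of \cite{IH}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{S:def} sets up the model and proves two ergodic lemmas.
Section~\ref{S:cons} proves Theorem~\ref{T:cons}. Section~\ref{S:normal} proves
Theorems~\ref{T:score} and~\ref{T:info}, and deduces Theorem~\ref{T:mle} for
$\rho<1/\sqrt2$. Section~\ref{S:ext}, which is not needed for the results of \cite{W},
extends Theorem~\ref{T:mle} to every $\rho$. Appendix~\ref{S:app} checks that our
contrast function and Fisher information agree with those of \cite{W}.

\section{Definitions and notations}\label{S:def}

\subsection{Notations for trees}

Let $G_n=\{0,1\}^n$, $T_n=\bigcup_{k\le n}G_k$ and $T=\bigcup_nG_n$, so that
$|T_n|=2^{n+1}-1$. The root is $\partial$, its children are $0$ and $1$, and $\pa(u)$ is
the parent of $u$. We put $T^*=T\setminus\{\partial\}$ and
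$T_n^*=T_n\setminus\{\partial\}$, and we write $Y_A=(Y_u)_{u\in A}$. If $f$ is a function
of the process $(X_v,Y_v)_{v\in T}$, then $f^{(u)}$ is the same function evaluated at the
shifted process $(X_{uv},Y_{uv})_{v\in T}$.

For vectors and matrices, $|\cdot|$ is the Euclidean norm, and $a^{\otimes2}=aa^\top$.
Derivatives are taken with respect to $\theta$.

\subsection{HMT processes and basic assumptions}

The hidden states lie in a metric space $\cX$, the observations in a metric space $\cY$,
and the parameter in a compact set $\Theta\subset\R^d$.

\begin{assumption}[Dominated model]\label{A:dom}
There are a probability measure $\lambda$ on $\cX$ and a $\sigma$-finite measure $\mu$ on
$\cY$ such that the transition kernel is $Q_\theta(x,\dd z)=q_\theta(x,z)\lambda(\dd z)$
and the emission kernel is $g_\theta(x,y)\mu(\dd y)$. The densities are jointly
measurable in their two arguments and continuous in $\theta$. There are finite constants
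$0<\sigma^-<\sigma^+$ and $b^+$ such that, everywhere,
\[
\sigma^-\le q_\theta(x,z)\le\sigma^+,\qquad 0<g_\theta(x,y)\le b^+ .
\]
\end{assumption}

This assumption is in force throughout. We set
\[
\rho=1-\sigma^-/\sigma^+,\qquad K=(\sigma^+/\sigma^-)^2,\qquad
\psi_\theta(x,z,y)=\log\bigl(q_\theta(x,z)g_\theta(z,y)\bigr).
\]
Under $\P_{\theta,\zeta}$, the law of $(X,Y)_{T_n}$ is, for every $n$,
\[
\zeta(\dd x_\partial)\,g_\theta(x_\partial,y_\partial)\mu(\dd y_\partial)
\prod_{u\in T_n^*}e^{\psi_\theta(x_{\pa(u)},x_u,y_u)}\lambda(\dd x_u)\mu(\dd y_u).
\]
This product form gives the \emph{branching property}: given $X_{T_k}$ and
$Y_{T_{k-1}}$, the processes shifted to the vertices $u\in G_k$ are independent, with
laws $\P_{\theta,\delta_{X_u}}$.

Since $Q_\theta(x,\cdot)\ge\sigma^-\lambda$, Doeblin's theorem gives a unique invariant
law $\pi_\theta$. We write $\P_\theta=\P_{\theta,\pi_\theta}$. Under this law, $f^{(u)}$
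is distributed as $f$. For the true parameter we write $\P=\P_{\ts}$,
$\P_\zeta=\P_{\ts,\zeta}$ and $\P_x=\P_{\ts,\delta_x}$. The norm of $L^p(\P)$ is
$\|\cdot\|_p$.

\begin{lemma}[Change of initial law]\label{L:init}
If $f\ge0$ is a function of $(X,Y)_{T^*}$, then $\E_\zeta f\le K\,\E_{\zeta'}f$ for all
$\zeta,\zeta'$. Hence, for functions of $(X,Y)_{T^*}$, convergence almost surely, in
probability or in $L^p$ does not depend on the initial law.
\end{lemma}

\begin{proof}
The pair $(X_0,X_1)$ has a $\lambda\otimes\lambda$-density with values in
$[(\sigma^-)^2,(\sigma^+)^2]$. Given this pair, the law of $(X,Y)_{T^*}$ does not depend
on $\zeta$.
\end{proof}

\subsection{Definition of the log-likelihood}

The log-density of $Y_{T_n^*}$ given $X_\partial=x$ is
\[
L_{n,x}(\theta)=\log\int\prod_{u\in T_n^*}
e^{\psi_\theta(x_{\pa(u)},x_u,Y_u)}\lambda(\dd x_u),\qquad x_\partial=x,
\]
with $L_{0,x}=0$. It is continuous in $\theta$ by dominated convergence. The
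log-likelihood is
\[
\ell_{n,x}(\theta)=\log g_\theta(x,Y_\partial)+L_{n,x}(\theta),
\]
and $\hat\theta_{n,x}$ is any measurable maximizer of $\ell_{n,x}$ over $\Theta$. The
\emph{root term} $\log g_\theta(x,Y_\partial)$ does not depend on $n$ and is as smooth in
$\theta$ as $g_\theta$ is. It therefore vanishes from all normalized limits, and we work
with $L_{n,x}$. Splitting the integral at the root gives
\begin{equation}\label{E:rec}
L_{n+1,x}(\theta)=\sum_{i\in\{0,1\}}\log\int
\exp\Bigl(\psi_\theta(x,z,Y_i)+L^{(i)}_{n,z}(\theta)\Bigr)\lambda(\dd z).
\end{equation}

\subsection{Ergodic theorems for almost additive functions}

Write $\bar M_kf=2^{-k}\sum_{u\in G_k}f^{(u)}$.

\begin{lemma}[Averages over a generation]\label{L:avg}
For $\theta\in\Theta$ and $f\in L^2(\P_\theta)$,
\[
\sum_{k\ge0}\Var_\theta(\bar M_kf)\le\frac{2}{1-\rho^2}\Var_\theta(f).
\]
Hence $\bar M_kf\to\E_\theta f$ almost surely and in $L^2(\P_\theta)$, and
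$\E_\theta\sup_k|\bar M_kf|\le C(\E_\theta f^2)^{1/2}$ with $C$ depending only on $\rho$.
\end{lemma}

\begin{proof}
We may assume that $\E_\theta f=0$. Write $Q=Q_\theta$, $\pi=\pi_\theta$ and
$\bar f(x)=\E_{\theta,\delta_x}f$. From $\pi=\pi Q\le\sigma^+\lambda$ we get
$Q(x,\cdot)\ge(1-\rho)\pi$. Thus $Q=(1-\rho)\pi+\rho Q'$, where $Q'$ is a Markov kernel
which preserves $\pi$ and is therefore a contraction of $L^2(\pi)$. As $\pi(\bar f)=0$,
we have $Q^j\bar f=\rho^j(Q')^j\bar f$. If the last common ancestor of $u,v\in G_k$ lies
$j\ge1$ generations above them, the branching property gives
\[
\E_\theta[f^{(u)}f^{(v)}]=\pi\bigl((Q^j\bar f)^2\bigr)\le\rho^{2j}\,\E_\theta f^2 .
\]
For given $u$ and $j$ there are at most $2^j$ such $v$. Including the term $v=u$, we get
$\Var_\theta(\bar M_kf)\le\E_\theta f^2\sum_{j=0}^k2^{j-k}\rho^{2j}$. Now sum over $k$.
\end{proof}

\begin{lemma}[Almost additive functions]\label{L:add}
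Let $F_0=0,F_1,F_2,\dots$ be real functions of the process and of $\theta$, almost surely
continuous in $\theta$ on a compact set $\Theta_0\subset\Theta$. Suppose that the
\emph{tolls} $D_j=F_j-F_{j-1}^{(0)}-F_{j-1}^{(1)}$ satisfy
\[
\sum_{j\ge1}2^{-j}\bigl\|\sup\nolimits_{\Theta_0}|D_j|\bigr\|_2<\infty .
\]
Then $F=\sum_{j\ge1}2^{-j-1}\E D_j$ is continuous on $\Theta_0$, we have
$|T_n|^{-1}\E F_n\to F$, and $\P$-a.s.\ $|T_n|^{-1}F_n\to F$ uniformly on $\Theta_0$.
\end{lemma}

\begin{proof}
By induction $F_n=\sum_{j=1}^n\sum_{u\in G_{n-j}}D_j^{(u)}$, that is,
\begin{equation}\label{E:toll}
2^{-n-1}F_n=\sum_{j=1}^n2^{-j-1}\bar M_{n-j}D_j .
\end{equation}
The first two claims follow by dominated convergence.

Fix $j$, and let
$\omega_\delta=\sup_{|\theta-\theta'|\le\delta}|D_j(\theta)-D_j(\theta')|$. Apply
Lemma~\ref{L:avg} to $\omega_\delta$ and to the values of $D_j$ on a finite $\delta$-net
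of $\Theta_0$. This gives
$\limsup_k\sup_{\Theta_0}|\bar M_kD_j-\E D_j|\le2\E\omega_\delta$ a.s., and
$\E\omega_\delta\to0$ as $\delta\to0$. So each term of \eqref{E:toll} converges
uniformly, almost surely. The $j$-th term is bounded by
$2^{-j}\sup_k\bar M_k(\sup_{\Theta_0}|D_j|)$. By Lemma~\ref{L:avg}, the sum of these
bounds has finite mean, so it is a.s.\ finite. We may therefore pass to the limit in the
series.
\end{proof}

\section{Strong consistency of the MLE}\label{S:cons}

\subsection{Almost additivity and the contrast function}

\begin{lemma}[Splitting at the root]\label{L:cut}
For all $n,x,x'$, uniformly on $\Theta$,
\[
|L_{n,x}-L_{n,x'}|\le\log K,\qquad
\bigl|L_{n+1,x}-L_{1,x}-L_{n,x}^{(0)}-L_{n,x}^{(1)}\bigr|\le2\log K .
\]
\end{lemma}

\begin{proof}
The state $x$ enters the integral defining $L_{n,x}$ only through
$q_\theta(x,x_0)q_\theta(x,x_1)$, which gives the first bound. For the second, use the
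first to replace $L^{(i)}_{n,z}$ by $L^{(i)}_{n,x}$ in \eqref{E:rec}.
\end{proof}

\begin{assumption}[Integrability]\label{A:int}
With $b^-(y)=\inf_\theta\int g_\theta(z,y)\lambda(\dd z)$, we have
$\E[(\log b^-(Y_\partial))^2]<\infty$.
\end{assumption}

\begin{prop}[Contrast function]\label{P:contrast}
Under Assumptions~\ref{A:dom} and~\ref{A:int}, there is a continuous function $\ell$ on
$\Theta$ such that, for all $x$ and $\zeta$, $\P_\zeta$-a.s.\
$|T_n|^{-1}\ell_{n,x}\to\ell$ uniformly. Moreover,
\begin{equation}\label{E:mean}
\E L_{n,x}(\theta)=2^{n+1}\ell(\theta)+O(1).
\end{equation}
\end{prop}

\begin{proof}
We have $(\sigma^-)^2b^-(Y_0)b^-(Y_1)\le e^{L_{1,x}}\le(b^+)^2$, so
$\sup_\Theta|L_{1,x}|\in L^2(\P)$. By Lemma~\ref{L:cut}, the tolls of $F_n=L_{n,x}$
satisfy $|D_j|\le|L_{1,x}|+2\log K$. Lemmas~\ref{L:add} and~\ref{L:init} give the
convergence, and by Lemma~\ref{L:cut} the limit does not depend on $x$. Finally,
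\eqref{E:toll} gives $2^{n+1}\ell-\E L_{n,x}=\sum_{j>n}2^{n-j}\E D_j$, which is bounded.
\end{proof}

\subsection{Identifiability and strong consistency}

\begin{prop}[Maxima of the contrast function]\label{P:max}
Under Assumptions~\ref{A:dom} and~\ref{A:int}, we have $\ell(\theta)\le\ell(\ts)$, with
equality if and only if $Y$ has the same law under $\P_\theta$ and $\P$.
\end{prop}

\begin{proof}
Under $\P_\theta$, the density of $Y_{T_n^*}$ is
$\int e^{L_{n,z}(\theta)}\pi_\theta(\dd z)$, whose logarithm is within $\log K$ of
$L_{n,x}(\theta)$. By \eqref{E:mean}, the Kullback--Leibler divergence of the law of
$Y_{T_n^*}$ under $\P$ from its law under $\P_\theta$ is
\[
\mathrm{KL}_n=2^{n+1}\bigl(\ell(\ts)-\ell(\theta)\bigr)+O(1).
\]
If the two laws of $Y$ agree, then $\mathrm{KL}_n=0$, and so $\ell(\theta)=\ell(\ts)$.

Otherwise there are $m$ and a bounded function $f$ of $Y_{T_m}$ with
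$\E f>0>\E_\theta f$. For $n>m$, the event $B_n=\{\bar M_{n-m}f>0\}$ depends only on
$Y_{T_n^*}$. By Lemma~\ref{L:avg}, $\P(B_n)\to1$ and $\P_\theta(B_n)\to0$. Restricting to
the partition $\{B_n,B_n^c\}$ can only decrease the divergence, so
\[
\mathrm{KL}_n\ge\P(B_n)\log\frac1{\P_\theta(B_n)}-\log2\longrightarrow\infty .
\]
This forces $\ell(\theta)<\ell(\ts)$.
\end{proof}

\begin{assumption}[Identifiability]\label{A:id}
For $\theta\ne\ts$, the laws of $Y$ under $\P_\theta$ and $\P$ differ.
\end{assumption}

By Proposition~\ref{P:max}, this holds if and only if $\ell$ has a unique maximizer,
which is the form of the hypothesis used in the body of \cite{W}.

\begin{proof}[Proof of Theorem~\ref{T:cons}]
By Proposition~\ref{P:contrast}, almost surely every limit point of
$(\hat\theta_{n,x})_n$ maximizes $\ell$. By Proposition~\ref{P:max} it equals $\ts$.
Since $\Theta$ is compact, the sequence converges to $\ts$.
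\end{proof}

\section{Asymptotic normality of the MLE}\label{S:normal}

From now on we also make the following assumption, which is contained in
\cite[Assumptions~7--9]{W} when $\ts$ is an interior point.\footnote{The counterparts of
Theorems~\ref{T:score} and~\ref{T:info} in \cite{W} are stated with a neighborhood
relative to $\Theta$. In those two theorems we use interiority only to justify the
differentiations leading to \eqref{E:FL} and \eqref{E:bartlett}, on which \cite{W} relies
as well.}

\begin{assumption}[Smoothness]\label{A:smooth}
There is a closed ball $\cO\subset\Theta$ centered at $\ts$ on which $q_\theta(x,z)$ and
$g_\theta(x,y)$ are twice continuously differentiable in $\theta$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\nabla\log q_\theta(x,z)$ and $\nabla^2\log q_\theta(x,z)$ are bounded on
$\cO\times\cX^2$;
\item $\sup_{\theta\in\cO,\,x}|\nabla\log g_\theta(x,Y_\partial)|\in L^4(\P)$ and
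$\sup_{\theta\in\cO,\,x}|\nabla^2\log g_\theta(x,Y_\partial)|\in L^2(\P)$;
\item for $\lambda$-a.e.\ $x$, the function
$\sup_{\theta\in\cO}(|\nabla g_\theta(x,\cdot)|+|\nabla^2g_\theta(x,\cdot)|)$ is
$\mu$-integrable.
\end{enumerate}
\end{assumption}

By (i) and (ii), there are variables $\kappa_u=\kappa(Y_u)\in L^4(\P)$ such that
\[
|\nabla\psi_\theta(x,z,Y_u)|\le\kappa_u,\qquad
|\nabla^2\psi_\theta(x,z,Y_u)|\le\kappa_u^2\qquad(\theta\in\cO,\ x,z\in\cX).
\]
Since $e^{\psi_\theta}\le\sigma^+b^+$ and $\lambda$ is finite, our integrals over hidden
states can almost surely be differentiated twice under the integral sign. For such an
integral $e^{L(\theta)}=\int e^{\Psi(\theta,z)}\nu(\dd z)$, this gives the identities of
Fisher and Louis \cite{Louis}:
\begin{equation}\label{E:FL}
\nabla L=\langle\nabla\Psi\rangle,\qquad
\nabla^2L=\langle\nabla^2\Psi\rangle+\bigl\langle(\nabla\Psi)^{\otimes2}\bigr\rangle
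-\langle\nabla\Psi\rangle^{\otimes2}.
\end{equation}
Here $\langle\cdot\rangle$ is the mean under the probability measure $e^{\Psi-L}\nu$. The
last two terms form a covariance matrix. It is positive semidefinite, and its norm is at
most $\langle|\nabla\Psi-a|^2\rangle$ for any constant vector $a$. In particular, on
$\cO$,
\begin{equation}\label{E:crude}
|\nabla L_{m,x}|\le\sum_{u\in T_m^*}\kappa_u,\qquad
|\nabla^2L_{m,x}|\le2\Bigl(\sum_{u\in T_m^*}\kappa_u\Bigr)^2 .
\end{equation}

\subsection{Asymptotic normality of the score}

\subsubsection{Decomposition of the score into blocks}

Let $\tilde L_n=L_{n,X_\partial}$, and put
\[
S_n=\nabla\tilde L_n(\ts),\qquad
\phi_u=\nabla\psi_{\ts}(X_{\pa(u)},X_u,Y_u),\qquad
\Sigma_n=\sum_{u\in T_n^*}\phi_u .
\]
Let $n=k+m$ with $k\ge1$. The log-density of $(X_{T_k^*},Y_{T_n^*})$ given $X_\partial$
is
\[
\Psi_{k,m}(\theta)=\sum_{u\in T_k^*}\psi_\theta(X_{\pa(u)},X_u,Y_u)
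+\sum_{u\in G_k}\tilde L_m^{(u)}(\theta).
\]
Integrating $e^{\Psi_{k,m}}$ over the hidden states in $T_k^*$ gives $e^{\tilde L_n}$. So
\eqref{E:FL} shows that, for every $\zeta$,
\begin{equation}\label{E:proj}
S_n=\E_\zeta\bigl[\Sigma_k+W_{k,m}\bigm|X_\partial,Y_{T_n^*}\bigr],
\qquad\text{where}\quad W_{k,m}=\sum_{u\in G_k}S_m^{(u)} .
\end{equation}

We next record the usual moment identities. For $j=1,2$ and every $x$, conditions (iii)
and (i) give in turn
\[
\iint\nabla^j\bigl(q_\theta(x,z)g_\theta(z,y)\bigr)\mu(\dd y)\lambda(\dd z)
=\int\nabla^jq_\theta(x,z)\lambda(\dd z)=0\qquad\text{at }\theta=\ts .
\]
This says that the integrable variables $\phi_u$ and
$\nabla^2\psi_{\ts}(X_{\pa(u)},X_u,Y_u)+\phi_u^{\otimes2}$ have mean zero given the
process outside the subtree rooted at $u$. In particular the $\phi_u$ are centered and
pairwise uncorrelated under every $\P_\zeta$. Taking expectations in \eqref{E:FL} with
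$\Psi=\Psi_{n,0}$, we obtain for every $x$
\begin{equation}\label{E:bartlett}
\E_xS_n=0,\qquad \E_x\nabla^2\tilde L_n(\ts)=-\E_xS_n^{\otimes2}.
\end{equation}
By the branching property, given $(X,Y)_{T_k}$, the terms of $W_{k,m}$ are thus
independent and centered.

\subsubsection{Construction of the limiting Fisher information}

Put $J_n=\E S_n^{\otimes2}$, $V=\E\phi_0^{\otimes2}$ and $I_n=2^{-n-1}(J_n+2V)$.

\begin{lemma}[Monotonicity of the information]\label{L:mono}
For $n=k+m$ with $k\ge1$,
\begin{equation}\label{E:pyth}
\E\bigl[(\Sigma_k+W_{k,m}-S_n)^{\otimes2}\bigr]=2^{n+1}(I_m-I_n).
\end{equation}
Consequently the limit $\cI:=\lim_nI_n=\lim_n|T_n|^{-1}J_n$ exists.
\end{lemma}

\begin{proof}
The terms of $\Sigma_k+W_{k,m}$ are centered and uncorrelated, so its second moment is
$(2^{k+1}-2)V+2^kJ_m$. By \eqref{E:proj} and Pythagoras' theorem, the left side of
\eqref{E:pyth} is this matrix minus $J_n$, which equals the right side. Thus $(I_n)$ is a
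non-increasing sequence of positive semidefinite matrices, and it converges.
\end{proof}

\begin{lemma}[Block approximation of the score]\label{L:approx}
For all $x$ and $\zeta$,
\[
\lim_{m\to\infty}\ \sup_{n>m}\ 2^{-n}\,
\E_\zeta\bigl|\nabla L_{n,x}(\ts)-W_{n-m,m}\bigr|^2=0 .
\]
\end{lemma}

\begin{proof}
Write $k=n-m$, $W=W_{k,m}$ and $s_z=\nabla L_{n,z}(\ts)$. Let
$\eps_m=2^{-m}+\tr(I_m-\cI)$, which tends to $0$. The letter $C$ denotes constants that
do not depend on $n$ or $m$.

Under any initial law, the $\phi_u$ are centered and uncorrelated, with second moments at
most $K\E\kappa_\partial^2$. So the mean of $|\Sigma_k|^2$ is at most
$C2^k\le C2^n\eps_m$. Together with \eqref{E:pyth}, this gives
$\E|W-S_n|^2\le C2^n\eps_m$. Hence some state $z$ satisfies
$\E_z|W-s_z|^2\le C2^n\eps_m$. As $W-s_z$ is a function of $(X,Y)_{T^*}$,
Lemma~\ref{L:init} gives $\E_x|W-s_z|^2\le C2^n\eps_m$.

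Since $s_z$ is a function of $Y_{T_n^*}$, formula \eqref{E:proj} under $\P_x$ reads
\[
s_x-s_z=\E_x\bigl[\Sigma_k+W-s_z\bigm|Y_{T_n^*}\bigr].
\]
Therefore $\E_x|s_x-s_z|^2\le C2^n\eps_m$, and so $\E_x|W-s_x|^2\le C2^n\eps_m$. A second
use of Lemma~\ref{L:init} replaces $\E_x$ by $\E_\zeta$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{T:score}}

Fix $m$, and let $\Gamma(z)=\E_zS_m^{\otimes2}$. By \eqref{E:crude} and
Lemma~\ref{L:init}, $\sup_z\E_z|S_m|^4<\infty$. Given $X_{T_k}$, the vector
$2^{-k/2}W_{k,m}$ is a normalized sum of $2^k$ independent centered vectors with bounded
fourth moments. Its conditional covariance is $2^{-k}\sum_{u\in G_k}\Gamma(X_u)$, which
tends to $J_m$ $\P_\zeta$-a.s.\ by Lemmas~\ref{L:avg} and~\ref{L:init}. By Lyapunov's
central limit theorem, its conditional characteristic function converges a.s.\ to that of
$\cN(0,J_m)$. Taking expectations, we get
\[
|T_n|^{-1/2}W_{n-m,m}\tod\cN(0,2^{-m-1}J_m)\qquad\text{under }\P_\zeta .
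\]
Now let $m\to\infty$. We have $2^{-m-1}J_m\to\cI$. By Lemma~\ref{L:approx}, at any given
point, the characteristic functions of $|T_n|^{-1/2}W_{n-m,m}$ and
$|T_n|^{-1/2}\nabla L_{n,x}(\ts)$ differ by an amount which tends to $0$ uniformly in
$n>m$. The theorem follows. \qed

\subsection{Law of large numbers for the observed information}\label{S:info}

\begin{proof}[Proof of Theorem~\ref{T:info}]
We apply Lemma~\ref{L:add} to the entries of $F_n=\nabla^2L_{n,x}$ on $\cO$. For a
bounded function $f$ on $\cX$ with vector or matrix values, let
$\osc f=\sup_{z,z'}|f(z)-f(z')|$.

\medskip\noindent\textbf{Step 1: Differentiating the recursion.}
Fix $n$ and $\theta\in\cO$. For $i\in\{0,1\}$, let $\tilde Q_i(x,\dd z)$ be the
probability measure proportional to $q_\theta(x,z)w_i(z)\lambda(\dd z)$, where
$w_i(z)=g_\theta(z,Y_i)\exp L^{(i)}_{n,z}(\theta)$. It dominates $1-\rho$ times the
probability measure $w_i\lambda/\lambda(w_i)$, which does not depend on $x$. Hence
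\begin{equation}\label{E:contr}
\osc(\tilde Q_if)\le\rho\osc f .
\end{equation}
Applying \eqref{E:FL} to the two integrals in \eqref{E:rec}, we get
\begin{align}
\nabla L_{n+1,x}&=\sum_i\Bigl(\tilde Q_i\bigl[\nabla L^{(i)}_{n,\cdot}\bigr](x)+r_i(x)\Bigr),
&|r_i|&\le\kappa_i,\label{E:d1}\\
\nabla^2L_{n+1,x}&=\sum_i\Bigl(\tilde Q_i\bigl[\nabla^2L^{(i)}_{n,\cdot}\bigr](x)+r'_i(x)\Bigr),
&|r'_i|&\le2\bigl(\kappa_i+\osc\nabla L^{(i)}_{n,\cdot}\bigr)^2.\label{E:d2}
\end{align}
Indeed, under $\tilde Q_i(x,\cdot)$, the term $r_i(x)$ is the mean of
$\nabla\psi_\theta(x,\cdot,Y_i)$. The term $r_i'(x)$ is the mean of
$\nabla^2\psi_\theta(x,\cdot,Y_i)$ plus the covariance matrix of
$\nabla\psi_\theta(x,\cdot,Y_i)+\nabla L^{(i)}_{n,\cdot}$.

\medskip\noindent\textbf{Step 2: Bounding the tolls.}
Define random variables, free of $\theta$, by $a_0=c_0=0$ and
\[
a_{n+1}=\sum_i\bigl(\rho\,a_n^{(i)}+2\kappa_i\bigr),\qquad
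c_{n+1}=\sum_i\Bigl(\rho\,c_n^{(i)}+4\bigl(\kappa_i+a_n^{(i)}\bigr)^2\Bigr).
\]
By \eqref{E:contr}--\eqref{E:d2} and induction, $\osc\nabla L_{n,\cdot}\le a_n$ and
$\osc\nabla^2L_{n,\cdot}\le c_n$ on $\cO$. By \eqref{E:d2} again, the tolls of $F_n$
satisfy
\[
\sup\nolimits_{\cO}|D_{n+1}|\le
\sum_i\Bigl(c_n^{(i)}+2\bigl(\kappa_i+a_n^{(i)}\bigr)^2\Bigr)\le c_{n+1}/\rho .
\]
Since $\rho<1/\sqrt2$, we can choose $\gamma$ with $\max(1,2\rho)<\gamma<\sqrt2$. From
$\|a_{n+1}\|_4\le2\rho\|a_n\|_4+4\|\kappa_\partial\|_4$ we get $\|a_n\|_4=O(\gamma^n)$.
Then $\|c_{n+1}\|_2\le2\rho\|c_n\|_2+O(\gamma^{2n})$ gives $\|c_n\|_2=O(\gamma^{2n})$. As
$\gamma^2<2$, Lemma~\ref{L:add} applies. So $|T_n|^{-1}\nabla^2L_{n,x}$ converges
uniformly on $\cO$ to a continuous function $F$. This holds $\P$-a.s., and therefore
$\P_\zeta$-a.s.

\medskip\noindent\textbf{Step 3: Identifying the limit.}
By \eqref{E:bartlett}, $\E\nabla^2\tilde L_n(\ts)=-J_n$. Hence
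$|\E\nabla^2L_{n,x}(\ts)+J_n|\le\E c_n=o(2^n)$, and $F(\ts)=-\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mle} for $\rho<1/\sqrt2$]
By Theorem~\ref{T:cons}, almost surely for large $n$, the point $\hat\theta_{n,x}$ is
interior to $\cO$, so $\nabla\ell_{n,x}(\hat\theta_{n,x})=0$. Then
\[
|T_n|^{-1/2}\nabla\ell_{n,x}(\ts)=
\Bigl(-|T_n|^{-1}\int_0^1\nabla^2\ell_{n,x}\bigl(\ts+t(\hat\theta_{n,x}-\ts)\bigr)\dd t\Bigr)
|T_n|^{1/2}(\hat\theta_{n,x}-\ts).
\]
The matrix in parentheses tends to $\cI$ a.s.\ by Theorem~\ref{T:info}. We conclude with
Theorem~\ref{T:score} and Slutsky's lemma.
\end{proof}

The four theorems of \cite{W} are now proved.

\section{Extension to an arbitrary mixing rate}\label{S:ext}

We now prove Theorem~\ref{T:mle} without using Theorem~\ref{T:info}, which was the only
place where $\rho$ was restricted. We assume the hypotheses of Theorem~\ref{T:mle}, fix
$x$, and write $N=|T_n|$, $|h|_\cI^2=h^\top\cI h$ and
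\[
Z_n=N^{-1/2}\nabla L_{n,x}(\ts),\qquad
\Lambda_n(h)=L_{n,x}\bigl(\ts+h/\sqrt N\bigr)-L_{n,x}(\ts).
\]
Under $\P_x$, the variable $e^{\Lambda_n(h)}$ is a likelihood ratio, so it has mean $1$.

\begin{lemma}[Local asymptotic normality]\label{L:lan}
If $h_n\to h$ in $\R^d$ and $\xi_n=h_n^\top Z_n-\frac12|h_n|_\cI^2$, then
$\Lambda_n(h_n)-\xi_n\to0$ in probability, under every initial law.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:init} it suffices to work under $\P_x$. Let $\theta_n=\ts+h_n/\sqrt N$
and $\Lambda_n=\Lambda_n(h_n)$. Fix $m$ and put $k=n-m$. By Taylor's formula,
\[
\Psi_{k,m}(\theta_n)-\Psi_{k,m}(\ts)\ge
N^{-1/2}h_n^\top(\Sigma_k+W_{k,m})-\tfrac12|h_n|_\cI^2-\tfrac12|h_n|^2\,r_{n,m},
\]
where $r_{n,m}$ is any bound for $|N^{-1}\nabla^2\Psi_{k,m}+\cI|$ on the segment
$[\ts,\theta_n]$. Let $\omega_n$ be the supremum of
$|\nabla^2\tilde L_m-\nabla^2\tilde L_m(\ts)|$ on this segment. We take
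\[
r_{n,m}=\frac1N\sum_{u\in T_k^*}\kappa_u^2+\bar M_k\omega_n
+\Bigl|\frac{2^k}{N}\bar M_k\nabla^2\tilde L_m(\ts)+\cI\Bigr| .
\]
By \eqref{E:crude} and dominated convergence, $\E\omega_n\to0$. So Lemmas~\ref{L:init}
and~\ref{L:avg} and \eqref{E:bartlett} give
\[
\limsup_n\E_xr_{n,m}\le K\bigl(2^{1-m}\E\kappa_\partial^2+|\cI-2^{-m-1}J_m|\bigr),
\]
and the right side tends to $0$ as $m\to\infty$. We have
$e^{\Lambda_n}=\E_x[e^{\Psi_{k,m}(\theta_n)-\Psi_{k,m}(\ts)}\mid Y_{T_n^*}]$. Jensen's
inequality and \eqref{E:proj} therefore give
\[
\Lambda_n\ge\xi_n-\tfrac12|h_n|^2\,\E_x[r_{n,m}\mid Y_{T_n^*}] .
\]
As $m$ is arbitrary, $\E_x(\xi_n-\Lambda_n)^+\to0$.

This lower bound implies the upper one. Let $\eta_n=\min(\xi_n,\Lambda_n)$, so that
$\xi_n-\eta_n\to0$ in probability. By Theorem~\ref{T:score}, $\eta_n$ converges in law to
$\cN(-\frac12|h|_\cI^2,|h|_\cI^2)$, whose exponential has mean $1$. By Fatou's lemma,
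$\liminf\E_xe^{\eta_n}\ge1=\E_xe^{\Lambda_n}$. So the non-negative variable
$e^{\Lambda_n}-e^{\eta_n}$ tends to $0$ in $L^1(\P_x)$. Since $(\eta_n)$ is tight,
$\Lambda_n-\eta_n\to0$ in probability.
\end{proof}

\begin{lemma}[Hellinger bound]\label{L:hell}
There are $c,\delta>0$ such that $\E_xe^{\Lambda_n(h)/2}\le e^{1-c|h|^2}$ for all $n$ and
all $|h|\le\delta\sqrt N$.
\end{lemma}

\begin{proof}
Consider the Hellinger affinity
\[
A_n(\theta)=\int e^{(L_{n,x}(\theta)+L_{n,x}(\ts))/2}\,\dd\mu^{\otimes T_n^*}\le1,
\]
so that $\E_xe^{\Lambda_n(h)/2}=A_n(\ts+h/\sqrt N)$. The terms $L_{1,x}$,
$L_{n,x}^{(0)}$ and $L_{n,x}^{(1)}$ in Lemma~\ref{L:cut} depend on disjoint sets of
observations. Hence $A_{n+1}\le K^2A_1A_n^2\le K^2A_n^2$, and by iteration
\begin{equation}\label{E:square}
A_n\le K^2A_n\le(K^2A_m)^{2^{n-m}}\qquad(n\ge m).
\end{equation}

The variables $e^{\Lambda_m(h)/2}$ are bounded in $L^2(\P_x)$. So Lemma~\ref{L:lan} gives
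$A_m(\ts+h_m/\sqrt{|T_m|})\to e^{-|h|_\cI^2/8}$ whenever $h_m\to h$, which means that the
convergence is uniform on compact sets. Choose $R>0$ such that
$K^2e^{-|h|_\cI^2/8}\le e^{-2}$ for $|h|\ge R$. Then for all large $m$,
\[
K^2A_m(\theta)\le e^{-1}\qquad\text{whenever}\qquad
R^2\le|T_m|\,|\theta-\ts|^2\le3R^2 .
\]
Given $\theta\ne\ts$, let $m$ be the least integer with $|T_m|\,|\theta-\ts|^2\ge R^2$.
If $|\theta-\ts|\le\delta$ with $\delta$ small, then $m$ is large, and the last display
applies because $|T_m|\le3|T_{m-1}|$. Put $c=1/(6R^2)$. For $n\ge m$, \eqref{E:square}
gives $A_n(\theta)\le\exp(-2^{n-m})$, and $2^{n-m}\ge N/(2|T_m|)\ge cN|\theta-\ts|^2$.
For $n<m$ we have $cN|\theta-\ts|^2<1$, and the bound $A_n\le1$ suffices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mle}]
Work under $\P_\zeta$. Let $\hat h_n=\sqrt N(\hat\theta_{n,x}-\ts)$ and
$\bar h_n=\cI^{-1}Z_n$. By Theorem~\ref{T:score}, it suffices to show that
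$\hat h_n-\bar h_n\to0$ in probability. Fix $\eps>0$, and let $[h]$ be obtained by
rounding $h$ down to the lattice $\eps d^{-1/2}\mathbb{Z}^d$, so that $|[h]-h|\le\eps$.

\medskip\noindent\textbf{Step 1: Rounding the MLE costs little.}
The covariance term in \eqref{E:FL} is positive semidefinite. So on $\cO$ the eigenvalues
of $\nabla^2L_{n,x}$ are at least $-\sum_{u\in T_n^*}\kappa_u^2$. By Lemmas~\ref{L:avg}
and~\ref{L:init}, $N^{-1}\sum_{u\in T_n^*}\kappa_u^2\to\E\kappa_\partial^2$ a.s. Put
$H=1+\E\kappa_\partial^2$. Almost surely for large $n$, the eigenvalues of
$\nabla^2\ell_{n,x}$ on $\cO$ are then at least $-HN$, and
$\nabla\ell_{n,x}(\hat\theta_{n,x})=0$ by Theorem~\ref{T:cons}. Taylor's formula at
$\hat\theta_{n,x}$ gives
\[
\ell_{n,x}\bigl(\ts+[\hat h_n]/\sqrt N\bigr)\ge\max_\Theta\ell_{n,x}-H\eps^2/2 .
\]
Bound the maximum from below by the values at $\ts$ and at $\ts+[\bar h_n]/\sqrt N$. The
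three points involved tend to $\ts$ in probability, and the root term is continuous.
Hence, with probability tending to $1$,
\begin{equation}\label{E:near}
\Lambda_n([\hat h_n])\ge\max\bigl(0,\Lambda_n([\bar h_n])\bigr)-H\eps^2 .
\end{equation}

\medskip\noindent\textbf{Step 2: Tightness.}
By Markov's inequality and Lemmas~\ref{L:init} and~\ref{L:hell},
\[
\P_\zeta\bigl(\Lambda_n(h)\ge-H\eps^2\bigr)\le Ke^{1+H\eps^2/2}e^{-c|h|^2}
\qquad\text{for }|h|\le\delta\sqrt N .
\]
The right side is summable over the lattice, and $|[\hat h_n]|\le\delta\sqrt N$ for large
$n$ by consistency. By \eqref{E:near} and a union bound, $([\hat h_n])$ is tight.

\medskip\noindent\textbf{Step 3: Conclusion.}
For fixed $h$, Lemma~\ref{L:lan} says that
$\Lambda_n(h)=\frac12|\bar h_n|_\cI^2-\frac12|h-\bar h_n|_\cI^2+o_P(1)$. The sequences
$[\hat h_n]$ and $[\bar h_n]$ are tight and take values in a lattice, so the same
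expansion holds at these random points. Then \eqref{E:near} gives
\[
\bigl|[\hat h_n]-\bar h_n\bigr|_\cI^2\le
\bigl|[\bar h_n]-\bar h_n\bigr|_\cI^2+2H\eps^2+o_P(1).
\]
Thus $|\hat h_n-\bar h_n|\le C\eps$ with probability tending to $1$, where $C$ depends
only on $\cI$ and $H$. Since $\eps$ is arbitrary, the proof is complete.
\end{proof}

\appendix

\section{Comparison with the definitions by an infinite past}\label{S:app}

This appendix only matches definitions, and no proof above depends on it. Order $T$
breadth-first, and let $\mathrm{h}_{u,x}(\theta)$ be the conditional log-density of $Y_u$
given $(Y_v)_{v<u}$ and $X_\partial=x$. In \cite{W}, this increment and its gradient are
viewed from a uniform vertex of $G_k$, and $k$ is sent to infinity. The limits are taken
in $L^1$ and $L^2$ respectively, uniformly in $x$. The contrast function is defined there
as the mean of the first limit, and the Fisher information as the second moment of the
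second. So these two quantities are
\[
\lim_{k\to\infty}2^{-k}\sum_{u\in G_k}\E\,\mathrm{h}_{u,x}(\theta)
\qquad\text{and}\qquad
\lim_{k\to\infty}2^{-k}\sum_{u\in G_k}
\E\bigl[(\nabla\mathrm{h}_{u,X_\partial}(\ts))^{\otimes2}\bigr].
\]
Since $\sum_{u\in G_k}\mathrm{h}_{u,x}=L_{k,x}-L_{k-1,x}$, the first equals
$\ell(\theta)$ by \eqref{E:mean}.

For the second, note that $\E[\phi_w\mid X_\partial,(Y_v)_{v\le u}]=0$ for $w>u$. By
\eqref{E:FL}, the vectors $\nabla\mathrm{h}_{u,X_\partial}(\ts)$, $u\in T_k^*$, are
therefore the increments of the martingale
$u\mapsto\E[\Sigma_k\mid X_\partial,(Y_v)_{v\le u}]$. At the last vertices of $G_{k-1}$
and $G_k$, this martingale equals $S_{k-1}$ and $S_k$. The sum over $G_k$ is thus
$J_k-J_{k-1}$, and $2^{-k}(J_k-J_{k-1})\to\cI$ by Lemma~\ref{L:mono}.

\end{document}
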